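\documentclass[twocolumn,amsmath,amssymb]{revtex4}

\begin{document}

\title{Cat map generators with nearly optimal independence at constant cost per number}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct multidimensional cat automata, modulo any prime $M$, that release $N$ pseudo random numbers per step using $O(N)$ operations and $O(N)$ words of memory. Their period is known exactly. Any $n$ outputs in a block of steps containing $L$ outputs are exactly independent, provided $n\ln(2eML/n)\le(1-\varepsilon)N\ln M$. No generator with the same number of states can exceed this order by more than a constant factor. This carries the factorization of correlations, proved by Falcioni {\em et al.} for one coordinate of the continuous map, to $N$ coordinates of the discrete one. It also gives $n$-wise independent numbers in constant time each with optimal memory, removing the polylogarithmic overhead of the generators of Christiani and Pagh. The parameters are drawn at random, with an exponentially small probability of failure.
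\end{abstract}

\maketitle

\section{Introduction}

A Monte Carlo simulation consumes a long sequence of numbers and combines them in ways that the designer of the generator cannot foresee. A relation among a few outputs, even distant ones, may be enough to bias the result \cite{ferrenberg}. Let us say that a Pseudo Random Number Generator (PRNG) has {\em order $n$} on a stretch of $L$ outputs if, for a random seed, any $n$ of these outputs are exactly independent and uniformly distributed, wherever they lie in the stretch.

Falcioni, Palatella, Pigolotti and Vulpiani \cite{fppv} proposed to obtain a high order from the multidimensional cat map. Its discrete version, or automaton, is
\begin{equation}\label{cat}
\begin{pmatrix}\mathbf z'\\ \mathbf w'\end{pmatrix}=
\begin{pmatrix}I&A\\ B&I+BA\end{pmatrix}
\begin{pmatrix}\mathbf z\\ \mathbf w\end{pmatrix}\mod M,
\end{equation}
where $A,B$ are symmetric $N\times N$ matrices with natural entries and $M$ is prime. For the parent map, with real variables modulo 1, they proved that the values of the first coordinate at any $2N$ distinct times are independent. Their hypotheses are that the eigenvalues be positive and distinct, and that the first basis vector have a nonzero component along each eigenvector. Three problems remained:
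\begin{itemize}
\item[$a$)] For the automaton, which is what a computer runs, the evidence was numerical and limited to two and three points.
\item[$b$)] A step with generic $A,B$ takes $O(N^2)$ operations and yields one number.
\item[$c$)] The period could not be predicted.
\end{itemize}

Later work has dealt with these points separately. Periods of ensembles of two-dimensional cat maps were studied in \cite{barash}. The MIXMAX generator, an automorphism of the $N$-torus, releases $N$ numbers in $O(N)$ operations and can reach the period $(M^N-1)/(M-1)$ \cite{mixmax}. However, its outputs obey relations involving as few as three terms, however large $N$ is \cite{lecuyer,konitopoulos}.

Generators of guaranteed order have been studied in computer science. To our knowledge, the best ones with constant cost per number are those of Christiani and Pagh \cite{cp}. For order $n$ on a stretch of about $M$ outputs, they need $O(n\log^{2+\varepsilon}n)$ words of memory in a randomized construction, and $n$ times a power of $\log n$ in an explicit one. With the optimal memory $O(n)$, their cost per number is $O(\log n)$. Optimal circuits are known when the order is a constant, or when the stretch is only a constant multiple of the seed length \cite{ikos,druk,brehm}.

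In this paper we show that one automaton of the form (\ref{cat}) can meet three requests at once:
\begin{enumerate}
\item On stretches of every length, its order is within a constant factor of the limit set by the number of states.
\item All $N$ components of $\mathbf z$ are released, at a cost per number independent of $N$ and with memory $O(N)$.
\item Every nonzero seed has period $M^N+1$.
\end{enumerate}

Several ingredients are known. The use of a shift register with random irreducible feedback comes from \cite{kasami,aghp}. The idea of following a fast error-correcting code by small random linear maps comes from \cite{ikos,druk}. The period and the character sums are classical \cite{lidl,deligne}. The new step is to show that one such code, applied to the register at {\em every} time, leaves no short relation among outputs at different times.

Section \ref{spectral} recalls the spectral test and the limit on the order. Section \ref{automaton} defines the generator and states the result. Section \ref{compare} compares it with that limit and with other generators, and Section \ref{conclusions} lists what remains open. The main proofs are in the Appendices.

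\section{The spectral test and the number of states}\label{spectral}

Denote the outputs by $z_a(t)$, where $a$ labels the components released at time $t$. A {\em wave vector} is a finitely supported array $s=\{s_a(t)\}$ of residues modulo $M$, and its {\em weight} is the number of its nonzero entries. The spectral test \cite{coveyou} examines
\begin{equation}\label{fhat}
\hat f(s)=\left\langle e^{2\pi i\,s\cdot z/M}\right\rangle,\qquad
s\cdot z=\sum_{a,t}s_a(t)z_a(t),
\end{equation}
where the average is over the seed. By Fourier inversion, the generator has order $n$ on a stretch if and only if $\hat f(s)=0$ for all $s\ne0$ of weight at most $n$ supported there. All correlation functions of up to $n$ of those outputs then factorize.

For a linear automaton with a uniform seed, $s\cdot z$ is either uniform or identically zero. In the second case $\hat f(s)=1$, and we call $s$ a {\em resonance}.

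The order is limited by Rao's bound \cite{rao}. Suppose that a generator, linear or not, has $\Omega$ possible seeds and order $n\ge2$ on $L$ outputs. Put $h=\lfloor n/2\rfloor$. The exponentials in (\ref{fhat}) with $s$ of weight $h$ are orthonormal functions of the seed, so that
\begin{equation}\label{rao}
\Omega\ge\binom Lh(M-1)^h\ge\left[\frac{(M-1)L}{h}\right]^h .
\end{equation}

It follows that the theorem of \cite{fppv} cannot hold unchanged over a long period. The generator proposed there has $N=3$, $M\approx10^9$ and a period above $7\times10^{12}$. With $\Omega=M^6$ and $n=6$, the first inequality in (\ref{rao}) already fails for $L=2M$. Likewise, the test case $M=1031$, with period about $2.7\times10^8$, must have a resonance of weight at most four within $1.6\times10^6$ steps. These resonances may have large components, and they do not contradict the tests reported in \cite{fppv}. They show that in the discrete case the best possible order is about $N\ln M/\ln(ML/n)$, up to a constant factor.

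\section{A cat automaton with $N$ outputs per step}\label{automaton}

\subsection{The construction}

Fix $0<\varepsilon<1$, a prime $M$ and $N\ge2$. Arithmetic is in the field $\mathrm{GF}(M)$, and components are numbered from $0$ to $N-1$. We treat together the symplectic family (\ref{cat}) and a volume preserving family, analogous to MIXMAX. Their dimension $d$, period $\mathcal T$, and two auxiliary quantities are
\[
\begin{array}{l|cccc}
 & d&\mathcal T&b(x)&\kappa\\ \hline
\text{symplectic}&2N&M^N+1&x+x^{-1}&2\\
\text{volume pres.}&N&\frac{M^N-1}{M-1}&x&M
\end{array}
\]

Draw $\gamma$ uniformly among the $\varphi(\mathcal T)$ elements of order $\mathcal T$ in $\mathrm{GF}(M^d)$, where $\varphi$ is Euler's function. The degree of $\gamma$ divides $d$, and it exceeds $d/2$ because $\mathcal T>M^{d/2}$. Hence it equals $d$.

The element $\beta=b(\gamma)$ has degree $N$. Indeed, in the symplectic case $\beta^{M^N}=\beta$, and $\gamma$ is at most quadratic over the field generated by $\beta$. Let $C$ be the companion matrix defined by $\beta^{i+1}=\sum_jC_{ij}\beta^j$ for $0\le i<N$. The generator keeps a hidden vector $\mathbf q$, which evolves according to
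\begin{equation}\label{hidden}
\begin{array}{ll}
\mathbf q(t+1)=C\mathbf q(t)-\mathbf q(t-1)&\text{(symplectic)},\\
\mathbf q(t+1)=C\mathbf q(t)&\text{(volume pres.)}.
\end{array}
\end{equation}
The seed consists of the $d$ initial values.

To read the register we use a fixed matrix $G$, with $N$ rows and at most $16N$ columns, and sets $J_0,\dots,J_{N-1}$ of its columns. They are constructed in Appendix B, with the following properties for a constant $c_0=c_0(\varepsilon)$:
\begin{itemize}
\item[(G1)] Each $J_i$ has at most $c_0$ elements, and a product $G\mathbf v$ takes at most $c_0N$ additions.
\item[(G2)] For every row vector $\mathbf u\ne0$, there are at least $(1-\varepsilon/4)N$ indices $i$ such that $\mathbf uG$ has a nonzero entry in $J_i$.
\end{itemize}
Let $W$ be a matrix with $N$ columns, whose entries $W_{ji}$ are zero for $j\notin J_i$. The entries with $j\in J_i$ are drawn uniformly, independently of one another and of $\gamma$. The output is
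\begin{equation}\label{output}
\mathbf z(t)=R\,\mathbf q(t),\qquad R=GW+\Delta .
\end{equation}

Here $\Delta$ is a diagonal matrix of zeros and ones that makes $R$ invertible. It is chosen entry by entry. Each leading principal minor of $R$ is an affine function of its last $\Delta_{ii}$, with slope equal to the preceding minor, so at least one of the two values keeps it nonzero.

\subsection{The main result}

Call a pair of positive integers $(n,T)$ {\em admissible} if $n\le N$ and
\begin{equation}\label{admissible}
n\ln\frac{2eML}{n}\le(1-\varepsilon)N\ln M,\qquad L=NT .
\end{equation}
A word of memory holds a residue or an address.

\medskip
{\em There is a constant $c$, depending only on $\varepsilon$, such that both families have the following properties for every prime $M$ and every $N\ge2$.

(i) A step produces $N$ outputs with at most $cN$ operations and $cN$ words of memory, parameters included.

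(ii) In the symplectic case, $\mathbf z(t)$ is the first half of the state of an automaton (\ref{cat}) whose parent map is Anosov and satisfies the hypotheses of \cite{fppv} for every coordinate. In the other case, $\mathbf z(t)$ is the whole state of a volume preserving Anosov automorphism, reduced modulo $M$. Every nonzero seed has period exactly $\mathcal T$.

(iii) Except for a fraction at most
\begin{equation}\label{failure}
p=N^2M^{-3\varepsilon N/4}+4N^3M^{1-\varepsilon N}
\end{equation}
of the parameters $(\gamma,W)$, the generator has order $n$ on the $NT$ outputs of any $T$ consecutive steps, simultaneously for all admissible $(n,T)$.

(iv) For the parameters in (iii), replace the average in (\ref{fhat}) by the time average over one period of any nonzero orbit. If $(n,T)$ is admissible, and $s\ne0$ has weight at most $n$ and lies within $T$ consecutive steps, the result has modulus at most $\kappa M^{-N/2}$. The words formed by $n$ such outputs, at fixed lags along the orbit, have entropy
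\begin{equation}\label{entropy}
H\ge n\ln M-\kappa^2M^{-\varepsilon N}.
\end{equation}}

Note that $p\le M^{-\varepsilon N/2}$ as soon as $N$ exceeds a threshold depending only on $\varepsilon$. Once good parameters are fixed, the independence in (iii) is exact. For instance, take $M=2^{61}-1$, $N=256$ and $\varepsilon=1/8$. Then (\ref{admissible}) gives order $113$ on $2^{64}$ outputs, and $p<2^{-1400}$.

Part (i) follows from (G1), since $C$ has one dense row and $W$ has at most $c_0N$ nonzero entries. The matrix $R$ is applied in the factored form (\ref{output}), and $A$, $B$, $\mathbf w$ are never computed. We prove (ii) now, and (iii) and (iv) in Appendix A.

\subsection{Period and canonical form}

Let $\mathrm{Tr}$ be the trace from $\mathrm{GF}(M^d)$ to $\mathrm{GF}(M)$. For every $\xi\in\mathrm{GF}(M^d)$,
\begin{equation}\label{trace}
q_i(t)=\mathrm{Tr}(\xi\beta^i\gamma^t)
\end{equation}
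solves (\ref{hidden}). The $\beta^i$, together with the $\beta^i\gamma$ in the symplectic case, form a basis, and the trace form is nondegenerate. Thus $\xi$ corresponds linearly and bijectively to the seed. A step multiplies $\xi$ by $\gamma$, which gives the period $\mathcal T$.

In the symplectic case put $S_{ij}=\mathrm{tr}(\beta^{i+j})$, with the trace taken in $\mathrm{GF}(M^N)$. The matrix $S$ is symmetric and invertible. Also $CS$ is symmetric, and hence so is $S^{-1}C$. Therefore
\begin{equation}
A=RSR^{\top},\qquad B=(R^{\top})^{-1}S^{-1}(C-2I)R^{-1}
\end{equation}
are symmetric, and $AB=R(C-2I)R^{-1}$. Equation (\ref{hidden}) becomes
\begin{equation}\label{newton}
\mathbf z(t+1)-2\mathbf z(t)+\mathbf z(t-1)=AB\,\mathbf z(t),
\end{equation}
which is (\ref{cat}) with $\mathbf w(t)=A^{-1}[\mathbf z(t+1)-\mathbf z(t)]$.

Represent the entries of $A,B$ by integers in $[0,M-1]$ and add $NM$ to the diagonals. Both matrices become positive definite, so the eigenvalues $\mu$ of $AB$ are positive. The eigenvalues $\lambda$ of the parent map satisfy $\lambda+\lambda^{-1}=2+\mu$, so they are positive and different from 1. Its characteristic polynomial reduces modulo $M$ to the minimal polynomial of $\gamma$, and is therefore irreducible over the rationals. Hence the eigenvalues are distinct, and every nonzero rational vector has a nonzero component along each eigenvector, both of the matrix and of its transpose. These are the hypotheses of \cite{fppv}.

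In the volume preserving case $\mathbf z(t+1)=RCR^{-1}\mathbf z(t)$, and $\det C=\gamma^{\mathcal T}=1$. Since the norm of a finite field extension is surjective, some polynomial in $C$ has determinant $1/\det R$. Multiplying $R$ on the right by it leaves $RCR^{-1}$ unchanged and gives a matrix of determinant 1. This matrix is a product of elementary matrices, so it lifts to $SL_N(\mathbb Z)$. Finally, lift $C$ to an integer companion matrix of determinant 1, choosing the coefficient of $x$ in its characteristic polynomial larger than the sum of the moduli of the other coefficients. No eigenvalue then lies on the unit circle. This proves (ii).

\section{Comparison with other generators}\label{compare}

We first compare (\ref{admissible}) with the limit (\ref{rao}), taking $\Omega=M^d$. When $ML/n$ is large, the logarithms in the two formulas are asymptotically equal. The order that we obtain is then within a factor of about $2/(1-\varepsilon)$ of the limit in the volume preserving case, and $4/(1-\varepsilon)$ in the symplectic case. The first factor is the usual gap between the Gilbert--Varshamov and Hamming bounds of coding theory. Algebraic constructions such as BCH codes narrow this gap for some parameters, but they are not known to allow a constant cost per number with optimal memory.

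When $\ln L\ll\ln M$, our order approaches $(1-\varepsilon)N$, and the constant is then sharp up to $\varepsilon$. Indeed, $M^N$ states cannot support $N+1$ independent outputs. For any automaton (\ref{cat}) that releases the whole of $\mathbf z$, each component of (\ref{newton}) is a resonance of weight at most $N+2$.

Next, prescribe $n\ge2$ and $L\ge n$, and take $\varepsilon=1/2$. The pair $(n,\lceil L/N\rceil)$ is admissible, and $p$ is small, for some
\begin{equation}\label{memory}
N=O\!\left(n\,\frac{\ln(ML/n)}{\ln M}\right).
\end{equation}
By (\ref{rao}), every generator needs at least $(n/3)\log_2(ML/n)$ bits. Thus our memory is optimal up to a constant factor whenever words have $O(\log M)$ bits, which is the model of \cite{cp}. For $L=M$ the comparison is as follows:
\[
\begin{array}{l|cc}
 &\text{cost per number}&\text{memory}\\ \hline
\text{\cite{cp}, explicit}&O(1)&n\,(\log n)^{O(1)}\\
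\text{\cite{cp}, randomized}&O(1)&O(n\log^{2+\varepsilon}n)\\
\text{\cite{cp}, FFT}&O(\log n)&O(n)\\
\text{this work}&O(1)&O(n)
\end{array}
\]
The last line holds for $L$ up to any fixed power of $M$, and (\ref{memory}) covers all longer stretches. The cost holds for each single number if the next step is computed gradually while the current outputs are being used.

As for MIXMAX, certifying the period requires the prime factors of $\mathcal T$. If only (i) and (iii) are wanted, there is a {\em simplified generator}. Take $b(x)=x$ and $\Delta=0$, and let $C$ be the companion matrix of a uniformly random monic irreducible polynomial of degree $N$. The proof of (iii) covers this case, over any finite field. The parameters can then be drawn in $O(N)$ words and in expected time polynomial in $N$ and $\log M$. Appendix C shows that a modified draw removes the failure probability altogether, with the same bounds.

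\section{Conclusions}\label{conclusions}

The factorization of correlations at arbitrary lags, found in \cite{fppv} for the continuous cat map, can be obtained in the discrete automaton to nearly the highest order that the number of states permits. It then holds for $N$ coordinates jointly, together with an exactly known period and an estimate along every single orbit. The generator has the same asymptotic cost as MIXMAX, without its short relations.

Some limitations remain. The constant $c$ inherited from the expander graphs is large, and we claim no gain in speed at the values of $N$ now in use. Only (G2) enters the proof of independence, so any faster matrix with that property can be substituted. Almost all parameters are good, but we know no efficient way to certify a given choice or to find one deterministically. Finally, the generator is linear, and offers no protection against tests designed to detect linearity.

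\section*{APPENDIX A}

We prove parts (iii) and (iv):

{\em With probability at least $1-p$, there is no admissible pair $(n,T)$ for which a nonzero resonance of weight at most $n$ fits in $T$ consecutive steps. The time averages then obey the stated bounds.}

Proof. Write $\mathbf s(t)$ for the row vector with entries $s_a(t)$. By (\ref{output}) and (\ref{trace}), $s\cdot z=\mathrm{Tr}[\xi P_s(\gamma)]$, where $P_s$ is the Laurent polynomial
\begin{equation}\label{poly}
P_s(x)=\sum_t\sum_{i=0}^{N-1}[\mathbf s(t)R]_i\;b(x)^i\,x^t .
\end{equation}
So $s$ is a resonance if and only if $P_s(\gamma)=0$. This condition is unchanged by shifting $s$ in time or multiplying it by a nonzero scalar.

{\em Counting the wave vectors.} The left side of (\ref{admissible}) increases with $n$ for $n\le N$. It is therefore enough to exclude, for each $k\le N$, the resonances of weight exactly $k$ that fit in $T$ steps, where $T=T_k$ is the largest integer making $(k,T)$ admissible. Values of $k$ with no such $T$ are omitted.

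We may assume that $s$ is supported on $-T<t\le0$ and that some entry of $\mathbf s(0)$ equals 1. With $L=NT$, the number of these wave vectors is at most
\begin{eqnarray}
N\binom{L-1}{k-1}M^{k-1}&\le&\frac{k}{TM}\left(\frac{eML}{k}\right)^k\nonumber\\
&\le&\frac{N}{TM}\,2^{-k}M^{(1-\varepsilon)N}.\label{count}
\end{eqnarray}
Fix one of them. It can be a resonance either because $P_s$ is the zero polynomial, or because $P_s\ne0$ and $\gamma$ is one of its roots.

{\em The polynomial is rarely zero.} First hold $\Delta$ fixed, regardless of $W$. Then $P_s$ is an affine function of the entries of $W$, and the coefficient of $W_{ji}$ is
\begin{equation}\label{coefficient}
b(x)^i\sum_{t\le0}[\mathbf s(t)G]_j\,x^t .
\end{equation}
Apply (G2) to $\mathbf s(0)\ne0$. For at least $(1-\varepsilon/4)N$ indices $i$, we can choose $j(i)\in J_i$ with $[\mathbf s(0)G]_{j(i)}\ne0$. For $j=j(i)$, the highest power of $x$ in (\ref{coefficient}) is exactly $x^i$, whatever $s$ is at earlier times.

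These coefficients have distinct degrees, so they are linearly independent. Given all the other entries of $W$, at most one assignment of the entries $W_{j(i),i}$ makes $P_s=0$. The probability of this event is thus at most $M^{-(1-\varepsilon/4)N}$.

The actual $\Delta$ depends on $W$. However, $P_s$ involves $\Delta_{aa}$ only if $s_a(t)\ne0$ for some $t$, and there are at most $k$ such indices $a$. Summing over the possible values of these entries gives
\begin{equation}\label{zero}
\Pr[P_s=0]\le2^kM^{-(1-\varepsilon/4)N}.
\end{equation}

{\em A nonzero polynomial rarely vanishes at $\gamma$.} The exponents in (\ref{poly}) lie between $2-T-N$ and $N-1$. A nonzero $P_s$ therefore has at most $T+2N-3\le2NT$ nonzero roots. The element $\gamma$ is independent of $R$, and is uniform on a set of at least $\varphi(\mathcal T)$ nonzero elements. This is also true of the simplified generator, where $\gamma$ is uniform among all elements of degree $N$.

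If $\mathcal T$ has $\omega$ distinct prime factors, then
\[
\frac{\varphi(\mathcal T)}{\mathcal T}\ge\prod_{j=1}^{\omega}\frac{j}{j+1}\ge\frac1{1+\log_2\mathcal T}.
\]
Since $M^{N-1}\le\mathcal T\le2M^N$, we get $\varphi(\mathcal T)\ge M^{N-1}/(2N\log_2M)$. Hence
\begin{equation}\label{root}
\Pr[P_s\ne0,\ P_s(\gamma)=0]\le4N^2T\,M^{1-N}\log_2M .
\end{equation}

Multiply (\ref{count}) by the sum of (\ref{zero}) and (\ref{root}), and add over $k\le N$. The total is at most
\[
N^2M^{-3\varepsilon N/4}+4N^3M^{-\varepsilon N}\log_2M\le p,
\]
which proves (iii).

{\em Time averages.} For a seed $\xi\ne0$ and a nonresonant $s$, the time average equals
\begin{equation}
\frac1{\mathcal T}\sum_{\tau=0}^{\mathcal T-1}\psi(\gamma^\tau),\qquad
\psi(y)=e^{2\pi i\,\mathrm{Tr}[\xi P_s(\gamma)y]/M},
\end{equation}
and $\psi$ is a nontrivial additive character of $\mathrm{GF}(M^d)$. We use two known estimates for sums of such a character. Over any multiplicative subgroup of $\mathrm{GF}(Q)$, the modulus is at most $\sqrt Q$, by Gauss sums \cite{lidl}. Over the subgroup of order $Q+1$ of $\mathrm{GF}(Q^2)$, it is at most $2\sqrt Q$, by the bound for Kloosterman sums \cite{deligne}. With $Q=M^N$, these give $\kappa M^{-N/2}$ in the volume preserving and symplectic cases respectively.

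Let $f(v)$ be the frequency of the $n$-letter word $v$ along the orbit. Parseval's identity gives $M^n\sum_vf(v)^2\le1+\kappa^2M^{n-N}$. By Jensen's inequality,
\[
H\ge-\ln\sum_vf(v)^2\ge n\ln M-\kappa^2M^{n-N}.
\]
Admissibility implies $n\le(1-\varepsilon)N$, and (\ref{entropy}) follows.

\section*{APPENDIX B}

We construct $G$ and the sets $J_i$. The method is Spielman's recursion \cite{spielman}, followed by the amplification of \cite{abnnr}. We give the details to show that the constants do not depend on the field. Two results on explicit expanders are used.

First, there are constants $D\ge2$ and $0<\alpha<1$ with the following property \cite{crvw}. For every power of two $m\ge2$, there is a bipartite multigraph with $m$ left vertices of degree $D$ and $m/2$ right vertices, in which any $k\le\alpha m$ left vertices have at least $3Dk/4$ neighbors.

Second, on any square number of vertices there is an 8-regular multigraph whose eigenvalues, apart from the largest, have modulus at most $5\sqrt2$ (\cite{hlw}, Theorem 8.2).

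Let $E_m$ be the $m\times(m/2)$ adjacency matrix of the first graph. A set of $k\le\alpha m$ left vertices sends exactly one edge to at least $2(3Dk/4)-Dk\ge k$ right vertices. Writing $|\mathbf u|$ for the number of nonzero entries of $\mathbf u$, we have over any field
\begin{equation}\label{unique}
|\mathbf uE_m|\ge|\mathbf u|\quad\text{if }|\mathbf u|\le\alpha m .
\end{equation}
Define $m\times4m$ matrices by $G_1=(1,1,1,1)$ and
\begin{equation}
G_m=\left(I\ \big|\ E_mG_{m/2}\ \big|\ E_mG_{m/2}E_{2m}\right).
\end{equation}

We claim that $|\mathbf uG_m|>\alpha m$ for all $\mathbf u\ne0$. This is clear if $m=1$ or $|\mathbf u|>\alpha m$. Otherwise $\mathbf uE_m\ne0$ by (\ref{unique}), and by induction $\mathbf v=\mathbf uE_mG_{m/2}$ has $|\mathbf v|>\alpha m/2$. If $|\mathbf v|>\alpha m$ we are done. If not, (\ref{unique}) gives $|\mathbf v|+|\mathbf vE_{2m}|\ge2|\mathbf v|>\alpha m$, which proves the claim.

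On a column vector with blocks $\mathbf v_1,\mathbf v_2,\mathbf v_3$, the matrix $G_m$ gives
\[
\mathbf v_1+E_mG_{m/2}(\mathbf v_2+E_{2m}\mathbf v_3).
\]
Each level of the recursion takes $3Dm$ additions, so the total is at most $6Dm$. The graphs and intermediate vectors occupy $O(m)$ words.

Now let $m$ be the least power of 4 with $m\ge N$, so that $m<4N$. Let $G$ consist of the first $N$ rows of $G_m$. On its $4m$ columns, place the $\ell$-th power of the second graph. Choose $\ell$, depending only on $\varepsilon$, so that $\sigma=(5\sqrt2/8)^\ell$ satisfies $\sigma^2\le\alpha\varepsilon/256$. For $0\le i<N$, let $J_i$ be the set of neighbors of vertex $i$. Then $|J_i|\le8^\ell$, and (G1) holds.

By the expander mixing lemma \cite{hlw}, two vertex sets $X,Y$ with no edge between them satisfy $|X||Y|\le\sigma^2(4m)^2$. Take for $X$ the support of $\mathbf uG$, and for $Y$ the indices $i$ such that $J_i$ misses $X$. Since $|X|>\alpha m$, we obtain $|Y|\le16\sigma^2m/\alpha\le\varepsilon N/4$. This is (G2).

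\section*{APPENDIX C}

We prove the following variant, in which the parameters count as part of the random seed:

{\em For any prime $M$ and $2\le n\le L$, there is a generator of order $n$ on $L$ outputs with no probability of failure. It uses $O(1)$ operations per number and $O(N)$ words, with $N$ as in (\ref{memory}). Its initialization takes expected time polynomial in $N$ and $\log M$.}

Proof. We cancel the residual Fourier coefficients by a mixture, an idea of Alon, Goldreich and Mansour \cite{agm}. Use the simplified generator with $\varepsilon=1/2$. Choose a multiple $N$ of 4 such that $(2n,\lceil L/N\rceil)$ is admissible and $p\le\delta=M^{-N/4}$.

By (\ref{admissible}), at most $M^{N/2}$ wave vectors on the stretch have weight at most $2n$. Let $U$ be the number of nonzero ones of weight at most $n$. For each of these, let $\pi(s)\le\delta$ be the probability over the parameters that $s$ is a resonance. It is the same for all nonzero multiples of $s$.

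Let $\nu_0$ be the law of the sum modulo $M$ of $r$ independent copies of the generator, each with its own random parameters and seed. The constant $r$ is fixed below. The Fourier coefficient of $\nu_0$ at $s$ is $\pi(s)^r$.

Let $\nu_s$ be the law of one copy with fixed parameters of order $2n$, whose seed is conditioned on $s\cdot z\ne0$. The indicator of this event is $1-M^{-1}\sum_{j=0}^{M-1}e^{2\pi ij\,s\cdot z/M}$. Among the nonzero wave vectors of weight at most $n$, the coefficient of $\nu_s$ is therefore $-1/(M-1)$ at the $M-1$ multiples of $s$, and zero elsewhere. It follows that the normalized mixture of
\begin{equation}\label{mixture}
\nu_0+\sum_s\pi(s)^r\nu_s
\end{equation}
has order $n$ exactly.

To sample it, choose $\nu_0$ with probability $1/(1+U\delta^r)$. Otherwise draw one of the $U$ wave vectors $s$ uniformly, choose $\nu_s$ with probability $[\pi(s)/\delta]^r$, and start again if it is not chosen. This gives the weights in (\ref{mixture}).

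The second branch must compute $\pi(s)$ and find parameters of order $2n$. There are $M^{O(N)}$ parameter choices, so exhaustive enumeration does both in $O(N)$ words and time $M^{c'N}$, with $c'$ an absolute constant. The expected number of visits to this branch is $U\delta^r\le M^{N/2-rN/4}$. For $r\ge4c'+2$, its expected cost is thus bounded. The remaining draws take expected polynomial time. After initialization, at most $r$ copies of the generator are run, which gives the stated cost and memory.

\end{document}
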